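# Piecewise Taylor polynomials as energy weights: a short proof of well-posedness for wave equations with irregular propagation speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the results of Ruzhansky and Tokmagambetov on $u''+a(t)\mathcal Lu=f$: well-posedness in Sobolev, Gevrey and ultradistribution spaces, and existence, uniqueness and consistency of very weak solutions. Every case follows from one scalar energy, whose weight is a discontinuous piecewise Taylor polynomial of the coefficient. The Colombini–Jannelli–Spagnolo lemma on roots of nonnegative functions is replaced by the fact that a polynomial has few intervals of monotonicity.

## 1. Introduction

Let $\mathcal L$ be an operator on a Hilbert space with discrete spectrum $\lambda_\xi\ge0$ and a basis of eigenvectors. Ruzhansky and Tokmagambetov [RT] study
$$u''+a(t)\mathcal Lu=f\quad\text{on } I=[0,T],\qquad u(0)=u_0,\quad u'(0)=u_1,\tag{1}$$
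with $a\ge0$. Their main result has three parts, which we prove as Theorems A, B and C:

- well-posedness for Hölder or smoother $a$ (their Theorems 2.1–2.4);
- existence and uniqueness of very weak solutions for distributional $a$ (Theorems 4.3 and 7.2);
- consistency of the two kinds of solution (Theorems 4.4 and 4.5).

### Known results and proofs

Everything depends on how solutions of $v''+\lambda a(t)v=0$ grow with $\lambda$. Colombini, De Giorgi and Spagnolo [CDS] introduced the approximate energy $|v'|^2+q|v|^2$, where $q$ is a mollification of $\lambda a$. For strictly positive $a\in C^r$ with $r<1$, it gives well-posedness in the Gevrey classes of order $s<1/(1-r)$. Ghisi and Gobbino [GG26] recently unified much of the strictly positive theory by treating the choice of weight as a variational problem.

When $a$ may vanish, Colombini, Jannelli and Spagnolo [CJS] obtained the range $s<1+r/2$. For $r\ge1$ the weight is $q=\lambda(a+\delta)$, and the hard step is
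$$\int_I\frac{|a'|}{a+\delta}\,dt\le C\delta^{-1/r}.\tag{2}$$
This follows from their lemma that $a^{1/r}$ is absolutely continuous. Tarama [T] extended the lemma, and Ghisi and Gobbino [GG13] reproved and sharpened it through higher order Glaeser inequalities. The scalar energy together with this lemma is the simplest previous proof that I know of the full range.

The proof in [RT] uses first order systems, with a symmetriser, two diagonalisations by regularised roots, and a quasi-symmetriser. It quotes a matrix form of (2) from [KS, GR13]. Very weak solutions were introduced by Garetto and Ruzhansky [GR15], and regularisation at a logarithmic scale comes from Colombeau theory [O].

### What is new

We keep the energy of [CDS] and change the weight. We cut $I$ into $n$ intervals, take a Taylor polynomial of $\lambda a$ on each, and add a constant. The pieces are not joined or smoothed. The weight then consists of $O(n)$ monotone arcs and jumps, so the variation of $\log q$ is bounded by counting them. This has three consequences.

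1. Inequality (2) is not needed, nor is any study of the roots, zeros or critical points of $a$.
2. One formula for the weight covers all four regular cases of [RT]. Only the choice of $n$ changes.
3. The estimate is explicit in the norm of $a$ and stable under mollification, so it also yields the theory of very weak solutions.

It is classical that a coefficient with finitely many intervals of monotonicity, such as an analytic one, costs only a logarithm (see [CJS]). The new step is to apply this observation to a frequency-dependent approximation of an arbitrary coefficient. I have not found this step in the literature. Our growth exponent has one more logarithmic factor than that of [CJS]. This matters only at $s=1+r/2$, which [RT] excludes.

One assertion of [RT] is false as printed: a Sobolev-type very weak solution cannot in general have all its time derivatives in one Sobolev space. Section 7 gives the counterexample, and Theorem B proves both natural corrections with no extra assumption on the data. We also make explicit the conventions at $t=0,T$ that [RT] leaves implicit.

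## 2. Statements

As in [RT, §5], we identify vectors with their coefficient sequences in the eigenbasis, and all spaces are weighted $\ell^2$ spaces. Eigenvalues may have infinite multiplicity. Put $\nu=\max(1,\sqrt\lambda)$. For a positive function $w$ of $\nu$, let $X(w)$ be the Hilbert space with norm
$$\|x\|_w^2=\sum_\xi w(\nu_\xi)^2|x_\xi|^2 .$$
For $m,\rho\in\mathbb R$ and $s>0$, set
$$H^m=X(\nu^m),\qquad Y_\rho=X\big(e^{\rho\nu^{1/s}}\big),\qquad \gamma^s=\bigcup_{\rho>0}Y_\rho,\qquad H^{-\infty}_{(s)}=\bigcup_{\rho<0}Y_\rho .$$
Up to equivalent norms, these give the Sobolev, Gevrey and ultradistribution spaces of [RT]. A continuous function with values in one of the unions, or a compactly supported distribution with values in the second, takes its values in a single $Y_\rho$ (see Section 7).

Write $r>0$ as $k+\beta$, with $k$ an integer and $0<\beta\le1$. Let $\mathcal C^r=C^{k,\beta}(I)$, normed by $\sup|a|$ plus the $\beta$-Hölder constant of $a^{(k)}$. Thus $\mathcal C^1$ is the Lipschitz class, and $\mathcal C^r\supset C^r$ for integer $r$.

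**Theorem A (well-posedness).** *Let $0\le a\in\mathcal C^r$.*

(i) *Suppose $r=1$ and $a\ge a_0>0$. For $u_0\in H^m$, $u_1\in H^{m-1}$ and $f\in C(I;H^{m-1})$, problem (1) has a unique solution in $C(I;H^m)\cap C^1(I;H^{m-1})$, and*
$$\|u(t)\|_{H^m}+\|u'(t)\|_{H^{m-1}}\le C\Big(\|u_0\|_{H^m}+\|u_1\|_{H^{m-1}}+\int_I\|f\|_{H^{m-1}}\Big).$$

(ii) *Suppose either that $s<1+r/2$, or that $a\ge a_0>0$, $r<1$ and $s<1/(1-r)$. For $u_0,u_1\in Y_\rho$ and $f\in C(I;Y_\rho)$, problem (1) has a unique solution, which lies in $C^2(I;Y_{\rho'})$ for every $\rho'<\rho$.*

In particular, (ii) gives well-posedness in $\gamma^s$ and in $H^{-\infty}_{(s)}$. If $a\in C^\infty$, it applies to every $s$.

### Regularisation

Fix $0\le\psi\in C_c^\infty(\mathbb R)$ with integral 1, and put $\psi_\omega(t)=\omega^{-1}\psi(t/\omega)$. For $0<\varepsilon\le1$, let $a_\varepsilon=a*\psi_\omega$ and $f_\varepsilon=f*\psi_\omega$, where $\omega=\omega(\varepsilon)\in(0,1]$ tends to 0 with $\varepsilon$. Let $u_\varepsilon$ solve
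$$u_\varepsilon''+a_\varepsilon\mathcal Lu_\varepsilon=f_\varepsilon,\qquad u_\varepsilon(0)=u_0,\quad u_\varepsilon'(0)=u_1.\tag{3}$$

In the cases where $a\ge a_0>0$ on $I$ is assumed, the regularisation is understood, as in [RT], to satisfy $a_\varepsilon\ge c>0$ on $I$. This holds for every $\psi$ if $a$ remains at least $a_0$ outside $I$. If $\psi(0)>0$, it holds for every nonnegative continuation of $a$, including continuation by zero, because
$$a_\varepsilon(t)\ge a_0\int_{(t-T)/\omega}^{t/\omega}\psi .$$

For a Hilbert space $X$, a net $(z_\varepsilon)\subset C^\infty(I;X)$ is *$X$-moderate* if for every $j\ge0$ there are $C_j,N_j$ with
$$\sup_I\|\partial_t^jz_\varepsilon\|_X\le C_j\varepsilon^{-N_j}.$$
It is *$X$-negligible* if each of these suprema is $O(\varepsilon^N)$ for every $N$. For $H^{-\infty}_{(s)}$, the conditions are required in some $Y_\rho$. For $H^m$, [RT] asks that $N_j=N+j$; either convention may be used below. We add the word *graded* when $\partial_t^jz_\varepsilon$ is taken and measured in $H^{m-j}$ instead of $H^m$.

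A *very weak solution* is a moderate net solving (3) for some choice of $\psi$ and $\omega$. Let $\Pi_\varepsilon$ be the projection onto the modes with $\nu\le1/\omega$.

**Theorem B (existence and uniqueness).** *Let $a$ be a nonnegative distribution on $\mathbb R$, for instance one supported in $I$. Take $\omega=(\log(e/\varepsilon))^{-1/2}$.*

(i) *Let $s>0$, $Z=H^{-\infty}_{(s)}$ and $u_0,u_1\in Z$. Let $(f_\varepsilon)$ be the mollification of a $Z$-valued distribution supported in $I$, or any $Z$-moderate net. Then $(u_\varepsilon)$ is $Z$-moderate. Negligible changes of $u_0,u_1,f_\varepsilon$ change it by a $Z$-negligible net.*

(ii) *Suppose $a\ge a_0>0$ on $I$. Let $u_0\in H^m$ and $u_1\in H^{m-1}$, and let $(f_\varepsilon)$ be as in (i) with $H^{m-1}$ in place of $Z$. Then $(u_\varepsilon)$ is graded $H^m$-moderate. The net $(\Pi_\varepsilon u_\varepsilon)$, which solves (3) with data $\Pi_\varepsilon u_0,\Pi_\varepsilon u_1,\Pi_\varepsilon f_\varepsilon$, is $H^m$-moderate.*

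*Two solution nets whose data differ negligibly in these spaces differ by a graded $H^m$-negligible net. If both are $H^m$-moderate, their difference is $H^m$-negligible.*

The statements about negligible nets are uniqueness in the Colombeau sense of [RT, Theorem 7.2].

**Theorem C (consistency).** *Assume the hypotheses of Theorem A(i) or A(ii), and let $u$ be the solution. Extend $a\ge0$ and $f$ to bounded measurable functions on $\mathbb R$, with $f$ taking values in the same Hilbert space. For any $\psi$ and any $\omega(\varepsilon)\to0$:*

- *in case (i), $u_\varepsilon\to u$ in $C(I;H^m)\cap C^1(I;H^{m-1})$;*
- *in case (ii), $u_\varepsilon\to u$ in $C^1(I;Y_{\rho'})$ for every $\rho'<\rho$, and in $C^2(I;Y_{\rho'})$ if the extensions are continuous.*

*Negligible changes of the data in (3) do not affect the limit.*

## 3. The scalar estimate

The first lemma is the energy inequality of [CDS], with jumps allowed in the weight. Total variation, written $\operatorname{Var}$, includes jumps. Piecewise defined functions have finitely many pieces and are taken right-continuous.

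**Lemma 1.** *Let $v''+pv=g$ on $I$, with $p,g$ continuous and $p$ real. Let $q\ge1$ be piecewise $C^1$, and put*
$$E=\big(|v'|^2+q|v|^2\big)^{1/2},\qquad G=\operatorname{Var}_I(\log q)+\int_I\frac{|q-p|}{\sqrt q}.$$
*Then $E(t)\le e^{G/2}\big(E(0)+\int_I|g|\big)$ on $I$.*

*Proof.* First let $g=0$. On each piece,
$$(E^2)'=q'|v|^2+2(q-p)\operatorname{Re}(v\overline{v'})\le\Big(\frac{|q'|}{q}+\frac{|q-p|}{\sqrt q}\Big)E^2 .$$
A jump from $q_-$ to $q_+$ multiplies $E^2$ by at most $e^{|\log q_+-\log q_-|}$. Hence $E(t)\le e^{G/2}E(\tau)$ for $\tau\le t$. The general case follows from Duhamel's formula, since the data $(v,v')=(0,g(\tau))$ at time $\tau$ have $E(\tau)=|g(\tau)|$. ∎

We use only one property of the coefficient. For $M\ge1$, say that $a$ satisfies **$A_r(M)$** if the following holds.

> The function $a$ is continuous on $I$, and $0\le a\le M$. For every integer $n\ge1$ there is a function $P_n$, made of at most $3n$ polynomial pieces of degree less than $r$, with $|a-P_n|\le Mn^{-r}$ on $I$.

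Taylor's formula on $n$ equal intervals shows that every nonnegative $a\in\mathcal C^r$ satisfies $A_r(M)$ with
$$M=1+(1+T^r)\|a\|_{\mathcal C^r}.\tag{4}$$
The spare factor 3 is used only in Section 6.

**Proposition 2.** *Let $a$ satisfy $A_r(M)$. Let $\lambda\ge0$, $\nu=\max(1,\sqrt\lambda)$ and $K=M\nu^2$. If $v''+\lambda av=g$ with $g$ continuous, then*
$$\sup_I\big(\nu|v|+|v'|\big)\le\Gamma\Big(\nu|v(0)|+|v'(0)|+\int_I|g|\Big),\tag{5}$$
*where*
$$\log\Gamma=CK^{1/(r+2)}\log(4K).\tag{W}$$
*If $a\ge a_0>0$ and $r\le1$, one may instead take*
$$\log\Gamma=CM\nu^{1-r}.\tag{S}$$
*The constant $C$ depends only on $r$, $T$ and, in (S), $a_0$.*

*Proof.* For an integer $n$ to be chosen, set
$$d=Kn^{-r},\qquad q=\lambda P_n+2d .$$
Since $|\lambda a-\lambda P_n|\le d$, we have
$$d\le q-\lambda a\le3d,\qquad d\le q\le4K.\tag{6}$$
Both choices of $n$ below give $d\ge1$, so Lemma 1 applies with $p=\lambda a$. By (6),
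$$E(0)\le2\sqrt M\,\big(\nu|v(0)|+|v'(0)|\big).$$

*Case (W).* Put $x=K^{1/(r+2)}$ and $n=\lfloor x\rfloor$. Then $x^2\le d\le2^rx^2$. Each polynomial piece of $q$ has at most $r+1$ monotone arcs and is followed by at most one jump. Since $1\le q\le4K$, each arc and each jump contributes at most $\log(4K)$ to the variation of $\log q$. Therefore
$$G\le3n(r+2)\log(4K)+3T\sqrt d\le Cx\log(4K).$$
As $\nu|v|+|v'|\le2\nu E$, inequality (5) holds with the factor $4\sqrt K\,e^{G/2}$. This proves (W).

*Case (S).* Put $n=\lfloor\nu\rfloor$. Then $1\le d\le2M\nu^{2-r}$, and
$$q\ge1+\lambda a_0\ge c\nu^2,\qquad c=\min(1,a_0).$$
Since $r\le1$, the weight $q$ is a step function. By (6) and the continuity of $a$, its jumps have size at most $2d$. Therefore
$$G\le3n\,\frac{2d}{c\nu^2}+\frac{3Td}{\sqrt c\,\nu}\le CM\nu^{1-r}.$$
As $\nu|v|+|v'|\le2E/\sqrt c$, inequality (5) holds with the factor $4\sqrt{M/c}\;e^{G/2}$. This proves (S). ∎

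## 4. Proof of Theorem A

The coefficients of any solution of (1) satisfy
$$u_\xi''+\lambda_\xi a u_\xi=f_\xi,\qquad u_\xi(0)=u_{0,\xi},\quad u'_\xi(0)=u_{1,\xi}.$$
Each of these linear problems has exactly one solution. This proves uniqueness and defines $u$. It remains to sum over $\xi$.

**Lemma 3.** *Suppose that (5) holds with $\Gamma=\Gamma(\nu)$. Let $W\le w$ be weights with $\Gamma W\le Bw$ for a constant $B$. Let $u_0\in X(\nu w)$, $u_1\in X(w)$ and $f\in C(I;X(w))$. Then $u\in C^j(I;X(\nu^{1-j}W))$ for $j=0,1,2$, and*
$$\max\big(\|u(t)\|_{\nu W},\|u'(t)\|_W\big)\le B\Big(\|u_0\|_{\nu w}+\|u_1\|_w+\int_I\|f\|_w\Big).\tag{7}$$

*Proof.* Put
$$D_\xi=\nu_\xi|u_{0,\xi}|+|u_{1,\xi}|+\int_I|f_\xi| .$$
By Minkowski's inequality, $\|D\|_w$ is at most the bracket in (7). By (5), both $\nu_\xi|u_\xi(t)|$ and $|u_\xi'(t)|$ are bounded by the sequence $\Gamma D$, which is independent of $t$ and satisfies $\|\Gamma D\|_W\le B\|D\|_w$. This gives (7). It also shows that the series for $u$ and $u'$ converge uniformly on $I$, which settles $j=0,1$. The equation gives $j=2$. ∎

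By (4), Proposition 2 applies to $a$.

For A(i), estimate (S) with $r=1$ says that $\Gamma$ is constant. Apply Lemma 3 with $W=w=\nu^{m-1}$.

For A(ii), the two alternative hypotheses give $2/(r+2)<1/s$ and $1-r<1/s$ respectively. By (W) in the first case and (S) in the second, $\log(\nu^2\Gamma)=o(\nu^{1/s})$ as $\nu\to\infty$. Apply Lemma 3 with
$$w=\nu^{-1}e^{\rho\nu^{1/s}},\qquad W=w/\Gamma .$$
Then $u\in C^2(I;X(W/\nu))$, and $X(W/\nu)$ embeds continuously in $Y_{\rho'}$ for every $\rho'<\rho$. ∎

## 5. Proof of Theorem B

Our choice of $\omega$ gives $e^{\omega^{-2}}=e/\varepsilon$. In particular, every power of $1/\omega$ is $O(1/\varepsilon)$.

**Growth of each mode.** A nonnegative distribution is a Radon measure, so
$$\sup_I|a_\varepsilon^{(j)}|\le C_j\omega^{-1-j}.\tag{8}$$
By (4), $a_\varepsilon$ satisfies $A_r(C_r\omega^{-1-r})$ for every integer $r\ge1$.

In case (ii), estimate (S) with $r=1$ gives $\log\Gamma\le C\omega^{-2}$.

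In case (i), fix an integer $r\ge4s$. Estimate (W) gives
$$\log\Gamma\le CK^{1/(r+1)}\le C'\omega^{-1}\nu^{1/(2s)}\le C'^2\omega^{-2}+\nu^{1/s}.$$

Given any weight $w$, put $W=we^{-\nu^{1/s}}$ in case (i) and $W=w$ in case (ii). Then Lemma 3 applies to (3) with $B=(e/\varepsilon)^C$.

**Higher derivatives.** Write
$$U_j=\sup_I\|\partial_t^ju_\varepsilon\|_{\nu^{1-j}W},\qquad F_j=\|u_0\|_{\nu w}+\|u_1\|_w+\max_{i\le j}\sup_I\|\partial_t^if_\varepsilon\|_w .$$
Lemma 3 gives $U_0,U_1\le CBF_0$. Differentiating (3) repeatedly shows that $u_\varepsilon\in C^j(I;X(\nu^{1-j}W))$ for every $j$. By Leibniz's rule and (8),
$$U_{j+2}\le F_j+C_j\sum_{i\le j}\omega^{-1-(j-i)}U_i .$$
Induction gives $U_j\le C_j\omega^{-j}BF_j$. Hence
$$U_j\le C_j\,\varepsilon^{-N}F_j\qquad(j\ge0),\tag{9}$$
where $N$ is independent of $j$, of $w$ and of the data.

**Existence.** A compactly supported distribution $f$ with values in $X(w)$ has some finite order $k$. Thus
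$$\sup_I\|\partial_t^jf_\varepsilon\|_w\le C_j\omega^{-1-k-j}\le C_j'/\varepsilon,$$
and its mollification is moderate.

In case (i), choose $\rho$ so that all the data, and their bounds, are in $Y_\rho$. Take $w=\nu^{-1}e^{\rho\nu^{1/s}}$. Every space $X(\nu^{1-j}W)$ embeds in the single space $Y_{\rho-2}$, so (9) proves moderateness.

In case (ii), take $w=\nu^{m-1}$. Then (9) proves graded moderateness. The claim about the truncated net follows from
$$\|\Pi_\varepsilon x\|_{H^m}\le\omega^{-j}\|x\|_{H^{m-j}}\le C_j\varepsilon^{-1}\|x\|_{H^{m-j}} .$$

**Uniqueness.** Apply (9) to the difference $z_\varepsilon$ of two solution nets. Every $F_j$ is now smaller than any power of $\varepsilon$, and so is every $U_j$. This proves negligibility in (i) and graded negligibility in (ii).

Finally, suppose that $z_\varepsilon$ is also $H^m$-moderate. We use a standard interpolation argument (cf. [GKOS, §1.2]). In the norm of $C(I;H^m)$, Taylor's formula gives
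$$\|z_\varepsilon'\|\le2h^{-1}\|z_\varepsilon\|+h\|z_\varepsilon''\|\qquad(0<h\le T/2).$$
Taking $h=\varepsilon^kT/2$ with $k$ arbitrarily large shows that $\|z_\varepsilon'\|$ is smaller than any power of $\varepsilon$. Repeating the argument treats all higher derivatives. ∎

## 6. Proof of Theorem C

**The constant in $A_r(M)$ is independent of $\varepsilon$.** Let $\operatorname{supp}\psi\subset[-R,R]$, and take $\varepsilon$ so small that $h=R\omega<T/2$. Divide each of
$$[0,h],\qquad[h,T-h],\qquad[T-h,T]$$
into $n$ equal parts. On each part, take a Taylor polynomial of $a_\varepsilon$ of degree $\ell-1$, where $\ell=\lceil r\rceil$.

On the middle interval, $a_\varepsilon$ is an average of translates of $a|_I$. Its $\mathcal C^r$ norm there is at most that of $a$, so the error is at most $Cn^{-r}$.

On the outer intervals, boundedness of the extension gives $|a_\varepsilon^{(\ell)}|\le C\omega^{-\ell}$. The error is therefore at most $C\omega^{-\ell}(h/n)^\ell\le C'n^{-r}$.

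The functions $a_\varepsilon$ are also nonnegative and uniformly bounded. Hence $a$ and all these $a_\varepsilon$ satisfy $A_r(M)$ with one $M$, and (5) holds for them with one $\Gamma$. Choose $w$ and $W$ as in the proof of Theorem A.

**Convergence.** Let $y_\varepsilon$ solve the problem with coefficient $a_\varepsilon$ and the original data $u_0,u_1,f$. Since $f_\varepsilon\to f$ in $L^1(I;X(w))$, estimate (7) shows that $u_\varepsilon-y_\varepsilon\to0$ in
$$C(I;X(\nu W))\cap C^1(I;X(W)).\tag{10}$$
This remains true after negligible changes of the data in (3).

The difference $z=y_\varepsilon-u$ has zero Cauchy data, and
$$z_\xi''+\lambda_\xi a_\varepsilon z_\xi=\lambda_\xi(a-a_\varepsilon)u_\xi .$$
Since $a_\varepsilon\to a$ in $L^1(I)$, estimate (5) gives
$$\sup_I\big(\nu_\xi|z_\xi|+|z_\xi'|\big)\to0\qquad\text{for each }\xi .$$
Applying (5) to $y_\varepsilon$ and $u$ separately bounds the same quantity by $2\Gamma(\nu_\xi)D_\xi$. This sequence lies in $X(W)$ and does not depend on $\varepsilon$. By dominated convergence, $z\to0$ in (10). Thus $u_\varepsilon\to u$ in (10), which proves case (i) and the $C^1$ convergence in case (ii).

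If the extensions are continuous, then $a_\varepsilon\to a$ and $f_\varepsilon\to f$ uniformly on $I$. Hence
$$u_\varepsilon''=f_\varepsilon-a_\varepsilon\mathcal Lu_\varepsilon\longrightarrow f-a\mathcal Lu=u''$$
uniformly in $X(W/\nu)$. In case (ii) this space embeds in $Y_{\rho'}$, which completes the proof. ∎

## 7. Comparison with the wording of [RT]

**Time derivatives in the Sobolev case.** Read literally, [RT, Theorem 4.3 (II.1)] asserts that (3) has a solution in $C^\infty(I;H^m)$ for all $u_0,u_1\in H^m$. At $t=0$ this would give
$$a_\varepsilon(0)\mathcal Lu_0=f_\varepsilon(0)-u_\varepsilon''(0)\in H^m .$$
Since $a_\varepsilon(0)>0$, it forces $u_0\in H^{m+2}$. For unbounded $\mathcal L$, the assertion therefore fails already with $a=1$, $f=0$ and $u_0\in H^{m+1}\setminus H^{m+2}$. The same issue affects the existence clause of their Theorem 7.2 (II.1).

One can either let each time derivative cost one Sobolev derivative, or regularise the data in the spectral variable as well. Theorem B(ii) proves both versions.

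For $f=0$, we also recover the literal statement whenever it is true. Iterating $\mathcal Lu_\varepsilon=-u_\varepsilon''/a_\varepsilon$ shows that it requires $u_0,u_1\in\bigcap_kH^k$. For such data it follows from (9) with $w=\nu^{m+j-1}$.

**Endpoints.** The consistency proof in [RT] uses $a_\varepsilon\to a$ uniformly on $I$, as happens for continuous extensions. Some such convention is necessary for $C^2$ convergence up to the endpoints. With extension by zero and even $\psi$, one has $u_\varepsilon''(0)\to\frac12u''(0)$.

**Values in a union of Hilbert spaces.** The proofs in [RT], like ours, use one exponent $\rho$ for all $t$. This loses no generality. In an inductive limit of an increasing sequence of Hilbert spaces, every bounded set lies and is bounded in one of them [K]. So a continuous function on $I$ with values in $\gamma^s$ or $H^{-\infty}_{(s)}$ is bounded in one of the defining spaces $Y_\rho$. For $\rho'<\rho$, its truncations to $\nu\le R$ are continuous in $Y_{\rho'}$ and converge to it uniformly there as $R\to\infty$. Hence it is continuous in $Y_{\rho'}$.

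Similarly, a compactly supported $H^{-\infty}_{(s)}$-valued distribution is a separately continuous bilinear form on the Fréchet spaces $C^\infty(\mathbb R)$ and $\bigcap_\rho Y_\rho$. By the Banach–Steinhaus theorem it is jointly continuous. It is therefore a distribution of finite order with values in a single $Y_\rho$.
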